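# GOE level statistics for constant-hopping approximants of the Ammann–Beenker tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the tight-binding model on an octagonal patch of the Ammann–Beenker tiling with $N$ vertices. We prove that cutting $o(N)$ bonds can leave a connected $D_8$-symmetric approximant whose seven symmetry sectors all have the local statistics of the Gaussian orthogonal ensemble. This includes the exact spacing distribution and the number variance. There is no disorder and no potential, and the statistics cover all but $o(N)$ of the levels that do not belong to confined states. Other choices of $o(N)$ cuts give Poisson statistics or equidistant levels. The case of the uncut patch remains open.

---

Schreiber, Grimm, Römer and Zhong [1], continuing Ref. [2], studied the Hamiltonian $H$ with unit hopping along the edges of the Ammann–Beenker tiling. Earlier computations had found level repulsion on periodic approximants but level clustering on octagonal patches [3]. Ref. [1] traced the discrepancy to symmetry. After splitting the spectrum of an octagonal patch into its seven $D_8$ sectors and discarding the degenerate levels, it found the spacing distribution $P(s)$ and number variance $\Sigma_2$ of the Gaussian orthogonal ensemble (GOE). Grimm and Römer confirmed GOE behaviour using spacing ratios [4].

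These results are numerical. The closest theorems concern random operators: weakly disordered long boxes [5], weakly disordered tori in three or more dimensions [6], and random regular graphs [7]. We know of no such theorem for a quasiperiodic tiling. Here we prove one for approximants that differ from the patches of Ref. [1] in a vanishing fraction of their bonds. We also show that the conclusion depends on the approximant.

Let $X$ be the graph of the $D_8$-symmetric tiling with unit edges. Let $P$ be its part in a large symmetric octagon, with $N$ vertices. The Hamiltonian of a subgraph is its adjacency matrix. A *confined state* is a finitely supported eigenfunction of $H$ on $X$. We write $Z(Q)$ for the dimension of the span of the confined states supported in a set $Q$.

Zero spacings are ignored, so *levels* means distinct eigenvalues $E_1<\dots<E_K$. We unfold them with the piecewise linear function $u$ defined by $u(E_{jw})=jw$, where $w$ is a large integer. For $t$ uniform in $[0,K]$, the set $\{u(E_i)-t\}$ is a point process. *GOE statistics* means that this process converges to the GOE bulk process of unit density [8], in law and in all moments of the number of points in an interval. Poisson and equidistant statistics are defined likewise.

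**Theorem.** *There is $c>0$ such that $N-Z(P)\ge cN$ for large $N$. For each of the following properties, there are connected subgraphs $\Gamma\subset P$ lacking only $o(N)$ edges of $P$, and integers $w\to\infty$, which have that property as $N\to\infty$.*

*(a) $\Gamma$ is $D_8$-symmetric, and each of its seven sectors has GOE statistics. The sector of a $d$-dimensional representation has at least $\frac d{16}(N-Z(P))-o(N)$ levels.*

*(b) $\Gamma$ has at least $N-Z(P)-o(N)$ levels, and its whole spectrum has any one of GOE, Poisson and equidistant statistics, prescribed in advance.*

The known confined states lie at $E=0$, and their fraction is estimated at $8.6\%$ [9]. The $13077$ zero modes among $157369$ states in Ref. [1] make the leading term in (a) about $18037$ for $d=2$. The count reported there is $18043$.

To prove the theorem, we first build a planar network whose scattering matrix approximately follows the circular orthogonal ensemble (COE). We then attach large pieces of the tiling to its nodes, so that the pieces fill the patch and nearly all their non-confined states couple to the network. We borrow graph decoration [10], the scattering quantization and phase averaging of quantum graphs [11], the synthesis of unitaries from two-channel elements [12], and the notion of a controllable graph [13].

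We begin with decoration. Let $T$ be a finite connected graph with root $r$, and put $g_T(E)=\langle\delta_r,(E-H_T)^{-1}\delta_r\rangle$. Call an eigenfunction *hidden* if it vanishes at $r$, and let $h(T)$ be the dimension of the span of the hidden eigenfunctions. Then $g_T$ has $|T|-h(T)$ poles. A *tail* is a dangling path. Attaching a tail at $r$ and moving the root to its tip does not change $h$.

Let $G$ be a graph with degrees at most $\Delta$. Decorate it in three steps:

- Replace every edge by a path of length $\ell$.
- Bring every original node to degree $\Delta$ with tails of $\ell-1$ vertices.
- Join every original node to the root of its own copy of $T$.

With $U_j$ the characteristic polynomial of a path of $j$ vertices, put
$$F=(E-g_T)\,U_{\ell-1}-\Delta\,U_{\ell-2}.$$

**Lemma 1.** *Outside a finite set of energies independent of $G$, restriction to the nodes maps the $E$-eigenspace of the decorated graph isomorphically onto the $F(E)$-eigenspace of $G$. The rational function $F$ has degree at least $\max(\ell,\,|T|-h(T)-\ell)$. The set $F^{-1}(-2,2)$ consists of $\deg F$ real intervals, each mapped diffeomorphically onto $(-2,2)$.*

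*Proof.* Exclude the eigenvalues of $T$ and the zeros of $U_{\ell-1}$. Eliminating the added vertices gives $\sum_{y\sim x}\psi(y)=F(E)\psi(x)$ at every node $x$. The degree bound holds because $F\sim E^\ell$ at infinity and $U_{\ell-1}$ cancels fewer than $\ell$ poles of $g_T$.

Eigenvalues of finite paths are dense in $(-2,2)$, and $F$ is an open map. A non-real preimage of $(-2,2)$ would therefore give some decorated path a non-real eigenvalue. Hence all preimages are real. None is a critical point, since there would then be non-real preimages nearby. ∎

We now construct the network. Fix $W\ge2$ and $\varepsilon>0$. An *arm* is a path decorated with $\Delta=2$, with $\ell=\lambda$, and with a complete binary tree of height $p$ in which one leaf is marked. We call its original nodes *sites*.

For arms we write $\mu$ and $f$ in place of $E$ and $F$. On each of the $\deg f$ bands of Lemma 1, put $f=2\cos\kappa$ with $0<\kappa<\pi$. Let $\nu$ be the probability measure on the bands that is proportional to $|d\kappa|$. For fixed $p$ and $\lambda\to\infty$, the trees hold a vanishing fraction of the vertices. By interlacing, $\nu$ then converges weakly to the arcsine law on $[-2,2]$.

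The mirror lines of $D_8$ divide the plane into sixteen wedges. The symmetric graph $G$ has $W$ arms running outwards in each wedge. It begins with a *core*, which is a sequence of elements of two kinds.

- A *delay* adds $n_a$ sites to arm $a$, for $a=1,\dots,W$.
- A *coupler* of length $n$ adds $n$ sites to every arm. On two neighbouring arms, which may be mirror images, it joins the marked leaves of corresponding sites by edges.

After the core every arm has $L$ more sites. Each tree can be drawn on either side of its arm, so $G$ is planar, with degrees at most three.

Take a real orthogonal irreducible representation $\rho$ of dimension $d$. In its sector a wave function is a $\mathbb C^d$-valued function on one wedge, so there are $dW$ channels. A coupler acts on the marked leaves as one of the matrix potentials
$$M=(e_{a,a+1}+e_{a+1,a})\otimes1,\qquad e_{11}\otimes\rho(\sigma),\qquad e_{WW}\otimes\rho(\sigma').\tag{1}$$
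Here $e_{ab}$ are matrix units, and $\sigma,\sigma'$ are the reflections bounding the wedge.

On uncoupled stretches $\psi_j=\alpha e^{i\kappa j}+\beta e^{-i\kappa j}$, and $\alpha=-\beta$ at the inner end. Current conservation gives $\alpha=-S(\mu)\beta$ at the end of the core, where $S$ is unitary and analytic on the bands outside a finite set. Outside that set the band levels are the solutions of
$$\det\bigl(1-e^{2i\kappa(L+1)}S(\mu)\bigr)=0.\tag{2}$$

**Lemma 2.** *One can choose $p$, an arbitrarily large $\lambda$, and a core making $G$ connected, such that in every sector the law of $S$ under $\nu$ is within $\varepsilon$ of $\mathrm{COE}(dW)$ in the bounded Lipschitz metric.*

*Proof.* We first show that couplers can be made weak. Let $a(\mu)$ and $b(\mu)$ be the root–leaf and leaf–leaf resolvent entries of the tree. On the $\pm1$ eigenspaces of $M$, the function $f$ is replaced by
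$$f_\pm=f\mp U_{\lambda-1}\,\frac{a^2}{1\mp b}.$$

Boole's identity says that each of the sets $\{\pm b>t\}$ has Lebesgue measure $1/t$. Hence $\{|1\mp b|<\eta\}$ has measure $O(\eta)$, uniformly in $p$. By symmetry, $2^{p/2}a$ is the resolvent entry between the root and the normalized sum of all leaves. Polarization and Boole's identity then show that $a\to0$ in measure as $p\to\infty$.

Also $|U_{\lambda-1}|\le(1-\mu^2/4)^{-1/2}$ on $(-2,2)$. Choosing first $p$ and then $\lambda$ large therefore makes $f_\pm-f$ arbitrarily small in $\nu$-probability. We work on a finite union of intervals, of $\nu$-measure close to one, where $\sin\kappa$ is bounded below and $|f_\pm-f|<\eta$. There $f_\pm=2\cos\kappa_\pm$.

The plane-wave bases for $\kappa$ and $\kappa_\pm$ differ by $O(\eta)$. Up to an error $O(\eta)$ that is *uniform in $n$*, a coupler thus maps $(\alpha,\beta)$ to $(V\alpha,\bar V\beta)$, where
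$$V=(\text{diagonal phases}\otimes1)\,e^{i\theta M},\qquad \theta=n(\kappa_+-\kappa_-)/2.$$

The difference $\kappa_+-\kappa_-$ is not constant on any interval. A constant value $\gamma$ would give the rational identity
$$f_+^2+f_-^2-2f_+f_-\cos\gamma=4\sin^2\gamma.$$
Letting $\mu\to\infty$ forces $\gamma=0$, whereas $f_+\not\equiv f_-$.

If $\varphi$ is analytic and nowhere locally constant, the Riemann–Lebesgue lemma shows that $n\varphi \bmod 2\pi$ becomes uniform as $n\to\infty$, and independent of any fixed function of $\mu$. Follow every coupler by a delay, and choose each length much larger than all earlier ones. The resulting unitaries are then as close in law as we wish to independent factors $\Phi e^{i\theta M}$. Here $\theta$ is uniform, and $\Phi$ is uniform on the diagonal torus of $U(W)\otimes1$.

Let a *round* use each matrix (1) once. The torus and the first family in (1) generate $\mathfrak u(W)\otimes1$. For $d=2$, the noncommuting reflections $\rho(\sigma),\rho(\sigma')$ then supply $\mathfrak u(2)$ on each arm, and commutators with $\mathfrak u(W)\otimes1$ give all of $\mathfrak u(2W)$.

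The support of the limiting law of a round therefore contains the identity and generates $U(dW)$. Convolution powers of such a law converge to Haar measure [14]. We fix a sufficient number of rounds before choosing $\eta$, so the accumulated error is small. With $V$ now the total product, $S=VV^{T}+O(\eta)$. For Haar-distributed $V$, the matrix $VV^T$ has the COE law. ∎

For part (b) we use $W$ arms in all, with no symmetry imposed and $d=1$. The same proof gives $\mathrm{COE}(W)$. Alternatively, connect the arms only by couplers of length one, followed by one delay. Then $S$ is close in law to a diagonal matrix of independent uniform phases. As a third choice, take a single arm.

We next prepare the pieces of the tiling. By Lemma 1, hidden eigenfunctions take no part in the bands, so we must show that few need be hidden apart from confined states. The tool is a tail of well-chosen length.

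**Lemma 3.** *Let $T$ be connected and rooted, let $y\in T$, and let $k\in\{1,2\}$. Attach $k$ tails at $y$, with independent lengths uniform in $\{1,\dots,n\}$. The expected number of energies admitting a hidden eigenfunction that is nonzero at $y$ or on these tails is $O(|T|/n^k+n)$.*

*Proof.* Discard $E=\pm2$ and the at most $2n$ eigenvalues of the tails. Then $\psi(y)\ne0$, and on $T$
$$(H_T-E)\psi=-g\,\psi(y)\delta_y,\qquad g=\sum_{j=1}^kU_{\ell_j-1}/U_{\ell_j},$$
where $\ell_j$ are the lengths.

Either $E$ is an eigenvalue of $T$, or it is a zero of the resolvent entry between $r$ and $y$. That entry is not identically zero, because $T$ is connected. So $E$ belongs to a list of at most $2|T|$ energies that does not depend on the lengths. Pairing two solutions and using the symmetry of $H_T$ shows that each $E$ admits only one value of $g$.

Write $E=z+1/z$ and $v_j=z^{2\ell_j+2}$. Since
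$$U_{\ell_j-1}/U_{\ell_j}=z^{-1}+\frac{z^{-1}-z}{v_j-1},$$
the condition on the lengths is $\sum_j(v_j-1)^{-1}=\xi$ for a number $\xi=\xi(E)$.

If $z^2$ has finite order $q<n$, each value of $v_j$ has probability at most $2/q$, and there are at most $q$ such energies. Otherwise each value has probability at most $1/n$. Summing over the list proves the case $k=1$.

For $k=2$ the condition reads
$$\xi v_1v_2-(\xi+1)(v_1+v_2)+\xi+2=0.\tag{3}$$
If $\xi=-1$, then $v_1v_2=1$. For any given lengths this holds at only $O(n)$ energies.

Otherwise we use the theorem of Evertse, Schlickewei and Schmidt [15]. It states that the number of solutions of $a_1x_1+\dots+a_mx_m=1$ without vanishing subsums, in a subgroup of $(\mathbb C^*)^m$ of finite rank, is bounded in terms of $m$ and the rank alone.

For $\xi\in\{0,-2\}$, Eq. (3) has three terms and no vanishing proper subsum. In the remaining cases such a subsum splits the four terms into two pairs. One pairing gives $v_2=-v_1$ and at most two solutions. The other two require $(\xi+1)^2=\xi(\xi+2)$, which is impossible.

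Thus (3) has boundedly many solutions in powers of $z$. Summing over the list gives $O(|T|/n^2+\sum_{q<n}1/q)$. ∎

On the tails at one vertex, together with that vertex, the eigenfunctions of a given energy span at most two dimensions. So Lemma 3 also bounds the codimension of the hidden eigenfunctions that vanish there.

This gives a gluing rule. Join any vertex of $T$ to the root of $T'$ by a path of length $\Lambda$, keep the root of $T$, and attach one tail at each of two interior vertices of the path. The tails can be given lengths at most $n$ such that the union satisfies
$$h\le h(T)+h(T')+O\bigl((|T|+|T'|)/n+n+\Lambda\bigr).\tag{4}$$
Indeed, suppose a hidden eigenfunction vanishes on both tails and at their base points. It then vanishes on the whole path, unless $E$ is one of the fewer than $\Lambda$ eigenvalues of the segment between them. It therefore restricts to hidden eigenfunctions of $T$ and $T'$.

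Tiles have diameter less than $2$. Hence any curve can be followed within distance $2$ by a path of $X$ whose length is $O(1+\text{length of the curve})$. We use this freely below.

**Lemma 4.** *Every square $Q$ of side $s$ admits a connected subgraph $T\subset X$, lying in $Q$ except for its root just outside, which contains all but $o(s^2)$ edges of $Q$ and satisfies $h(T)\le Z(Q)+o(s^2)$. The errors are uniform in $Q$.*

*Proof.* We first treat a fixed fraction of $Q$, and then exhaust the rest.

*Step 1: a block.* Let $S_0$ be the vertex set of the tiles meeting the central disc of radius $c_0s$. Let $Y$ be a smallest set of vertices meeting every infinite path from $S_0$. Then $m=|Y|=O(c_0s)$.

Let $B$ be the graph induced on the vertices that can be reached from $S_0$ without passing through $Y$, allowing the last vertex to lie in $Y$. It is finite and connected, and only the vertices of $Y$ have neighbours outside it. By Menger's theorem there are disjoint infinite paths $\pi_1,\dots,\pi_m$ that start at the points $y_i$ of $Y$ and otherwise avoid $B$. Number them cyclically.

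Consecutive edges leaving $B$ into its outer face lie on a common tile. So $Y$ is a chain with steps shorter than $2$, and the outer boundary of $B$ is within distance $2$ of it. For a small absolute constant $c_0$, the block $B$ therefore lies in the central half of $Q$.

*Step 2: disjoint trees at the points of $Y$.* Let $n_1,n_2,J$ be the integer parts of $s^{11/12},s^{2/3},s^{1/6}$. For each $i$, let $j$ be the residue of $i-1$ modulo $J$. If $j=0$, use the first $n_1$ steps of $\pi_i$ as a tail.

If $j>0$, put $t_j=n_1+4jn_2$. Take the first crossing by $\pi_i$ of the zone
$$t_j\le\operatorname{dist}(\cdot,Y)\le t_j+2n_2.$$
Consider the tiles along this crossing on the side facing $\pi_{i-1}$, including the fans at its interior vertices. Consecutive tiles share an edge, so their edges form a 2-connected graph. This graph contains a cycle through both ends of the crossing, of length at least $4n_2$.

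Follow $\pi_i$ until it first meets the cycle. From there run two tails of length $n_2$ in opposite directions along the cycle. This is the tree at $y_i$.

The tree stays within distance $t_j+2n_2+3$ of $Y$. Its part off $\pi_i$ lies in the closed region between $\pi_{i-1}$ and $\pi_i$, at distance at least $t_j-3$ from $Y$. The tree at $y_{i-1}$ does not reach that far. Hence all the trees are disjoint, and all lie within $O(s^{11/12})$ of $Y$.

Now follow a straight line from outside $Q$ towards the centre, until the path first meets $B$ or a tree. The meeting point belongs to the tree of some $y_i$, counting $y_i$ itself. Replace that tree by the resulting path from $y_i$ to the outside of $Q$, and take its tip as the root.

*Step 3: hidden states of the block.* Shorten the tails of the other trees independently and uniformly at random. By Lemma 3, for some choice of lengths, the hidden eigenfunctions vanishing on all tails and their base points have codimension
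$$O\bigl((s/J)(s^2/n_1+n_1)+s\,(s^2/n_2^2+n_2)\bigr)=O(s^{23/12}).$$
The eigenvalue equation propagates these zeros, and the zero at the root, back to every point of $Y$. Such eigenfunctions are supported in $B\setminus Y$ and solve the eigenvalue equation on all of $X$. The resulting graph $T_0$ thus satisfies $h(T_0)\le Z(B)+o(s^2)$.

*Step 4: exhaustion.* Define the loss of $T$ as the number of edges of $Q$ that it misses, plus $(h(T)-Z(Q))_+$. Let $\omega<\infty$ be the upper limit, as $s\to\infty$, of $s^{-2}$ times the least loss for the worst square.

Divide $Q$ into cells of side $\eta s$. Discard the $O(1/\eta)$ cells within distance $\eta s$ of $Y$, of the root path or of $\partial Q$. Each remaining cell is covered by $B$ or is disjoint from $T_0$. The cells of the second kind have total area at most $(1-c_1)s^2$, with $c_1>0$ independent of $\eta$.

In each of these take an optimal graph for the concentric square of side $(1-\eta)\eta s$. Connect its root through the margin and then along the grid lines towards the centre, until the path first meets the graph already built. Apply (4) with two tails of length at most $\sqrt s$ in the margin.

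There are boundedly many gluings, each costing $o(s^2)$, and $Z$ is superadditive on disjoint sets. Hence $\omega\le(1-c_1)\omega+O(\eta)$, and so $\omega=0$. ∎

To fit the network into the patch we need paths of exactly prescribed lengths.

**Lemma 5.** *Suppose two vertices split a cycle of $X$ into arcs of lengths $\ell_1\le\ell_2$. Then every length in $[\ell_1,\ell_2]$ of the same parity is attained by a path joining them in the closed disc bounded by the cycle.*

*Proof.* We use induction on the number of enclosed tiles. For one tile, $\ell_2-\ell_1\le2$. Otherwise some path through the interior joins two distinct vertices of the cycle. It yields a third path between the given vertices, which differs from each arc only along the boundary of a smaller disc. Apply the induction hypothesis to both pairs. ∎

We also use three standard consequences of the inflation and model set descriptions of $X$ [16]. Put $\tau=1+\sqrt2$, and call the sublattice containing the origin *even*.

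1. Inflation by $s=\tau^j$ divides the plane into supertiles. These fall into finitely many types, independent of $j$, such that supertiles of one type, with their interiors, are translates of each other by even vectors.
2. Each type has a uniform frequency.
3. Any finite subgraph of $X$ stays in $X$ under translation by the even vectors $2\tau^{j_0}x$, $x\in X$, once $j_0$ is large.

No edge crosses a mirror line. Such an edge would either cross its own image or have its ends exchanged, but the reflections preserve the sublattices. We can therefore fold a long path from the origin into one closed wedge. Its rotations by right angles form a junction with four disjoint legs. By fact 3, copies of this junction with even centres occur at bounded distance from every point, and with bounded gaps along each mirror line.

*Proof of the theorem.* We treat (a). Fix $W$ and $\varepsilon$, and take $G$ from Lemma 2. Choose $\lambda$ so large that $2^{p+1}\le\varepsilon\lambda$ and $\nu(|\mu|\ge2)\le\varepsilon$. Beyond the core, one period of the $W$ arms in a wedge has a fixed number $K_1$ of vertices.

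*Choice of the decoration.* In each type of supertile fix finitely many disjoint interior squares that cover a fraction $1-\varepsilon$ of its area. By fact 2 there are a constant $R$ and a finite list of types, with repetitions, that have the following property. Every square cell of side $Rs$ contains $K_1$ disjoint sets of supertiles matching the list, and these cover a fraction $1-\varepsilon$ of the cell.

Apply Lemma 4 to the squares $Q_i$ of the listed supertiles, obtaining graphs $T_i$. Their number does not depend on $s$. Let $\ell\sim s^{3/2}$ be a multiple of four. Extend the root of $T_1$ by a path, and glue the other $T_i$ to this path by (4), with $n=\ell$.

Give the segments between branch points length $\ell$. A segment ending at the root of some $T_i$ gets length $\ell$ or $\ell+1$, according as that root is even or odd. Put the new root at distance $\ell-1$ from the nearest branch point. For large $s$, the resulting graph $T$ satisfies
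$$|T|-h(T)-\ell\ \ge\ \sum_i\bigl(|X\cap Q_i|-Z(Q_i)\bigr)-\varepsilon s^2.\tag{5}$$
Let $\Gamma$ be $G$ decorated with this $T$ and $\ell$, and with $\Delta=3$.

*Embedding.* We work in one wedge and then reflect. Reserve for the core a triangle at the apex, of size $O(s)$, that contains enough supertiles. Fill the rest of the wedge of $P$, up to area $o(N)$, column by column with a chain of cells of side $Rs$, consecutive cells sharing a side. Let $L$ be their number, and assign one period of the arms to each cell.

Place the copies of the $T_i$ in their squares. Draw the remaining segments of $\Gamma$ as noncrossing polygonal curves outside the squares. This is possible because $G$ is planar and the $T_i$ hang from it by trees, whose leaves can be moved to prescribed positions by an isotopy. The paths joining mirror-image arms are drawn up to their midpoints, which lie on the mirror lines.

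In units of $s$, the configurations of a cell range over a compact set. We may therefore assume that all curves have length $O(s)$ and are separated by a fixed multiple of $s$ away from their common ends. The constants do not depend on $s$ or $N$.

Move each branch point, and each end on a mirror line, to a nearby copy of the junction. On a mirror line use a leg pointing into the wedge. Following the curves from the legs gives internally disjoint paths of length $O(s)$.

Each path has a private disc of radius proportional to $s$. In this disc it admits a meandering detour of length proportional to $s^2$. By Lemma 5 it can be given the required length $\ell$, $\ell+1$ or $\ell/2$, since the parities agree. Tails are made long enough in the same way and then truncated.

We now fix $s$ and let $N\to\infty$. We have embedded $\Gamma$ symmetrically in $P$, and it misses $O(\varepsilon N)$ edges.

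*Level statistics.* Only $L$ now grows. Let $\delta$ denote quantities that tend to zero with $\varepsilon$ at fixed $W$. Call a band energy $\mu\in(-2,2)$ *regular* if it avoids the finitely many exceptional values and $S(\mu)$ has simple spectrum. Regular energies form an open set of $\nu$-measure $1-\delta$.

The graph $G$ differs from uncoupled arms by a perturbation of bounded rank. Its band eigenvalues in a sector, counted with multiplicity, therefore number $dWL\deg f\,(1+o(1))$ and are asymptotically distributed by $\nu$. It has only boundedly many other levels.

Near a regular energy the eigenphases $\vartheta_a$ of $S$ are analytic, and (2) becomes
$$2(L+1)\kappa+\vartheta_a(\kappa)\in2\pi\mathbb Z.$$
In the variable $2(L+1)\kappa$, the levels in any bounded window are thus within $o(1)$ of a translate of the periodic set $\{-\vartheta_a\}+2\pi\mathbb Z$.

The isomorphism of Lemma 1 commutes with $D_8$. Each level of $G$ gives at most $\deg F$ levels of $\Gamma$, and each regular level gives exactly that many. On the scale of the level spacing, the inverse branches of $F$ are asymptotically affine.

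Take $w=2W$. Then $w$ consecutive spacings span a whole number of periods, so unfolding rescales the periodic set to unit density. Up to an error $\delta$, the level process of the sector therefore converges to the rescaled, periodically extended eigenphase process of $\mathrm{COE}(dW)$. The same holds for the moments, because an unfolded interval of length $t$ never contains more than $t+2w$ levels.

By Lemma 1, the sector has at least $(1-\delta)\,dWL\lambda\deg F$ levels. The graph $G$ has at most $16WL\lambda(1+\varepsilon)+O(1)$ vertices. Summing (5) over them, and using the superadditivity of $Z$, gives at least $\frac d{16}(N-Z(P))-\delta N$ levels.

As $W\to\infty$, the COE correlation functions converge to those of the GOE bulk process [8]. Letting $W\to\infty$ and $\varepsilon\to0$ sufficiently slowly with $N$, with $\varepsilon$ small in terms of $W$, proves (a).

For (b), use the whole octagon in place of a wedge, with the three networks described after Lemma 2. Independent uniform phases give the Poisson process as $W\to\infty$. A single arm gives equidistant levels for every fixed $w$, which may then grow slowly.

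*The bound on $Z(P)$.* Let $P'$ be the graph induced on an octagon whose radius exceeds that of $P$ by $10$. It has $N+O(\sqrt N)$ vertices. It is crossed from left to right by $m\ge c'\sqrt N$ disjoint paths, from $a_i$ to $b_i$, with every $a_i$ at distance at least $c'\sqrt N$ from every $b_j$. Consider
$$\mathcal D(E)=\det\bigl[\langle\delta_{a_i},(E-H_{P'})^{-1}\delta_{b_j}\rangle\bigr].$$

For large $E$, Fomin's identity for planar graphs [17] writes $\mathcal D$ as a sum of positive weights. The sum runs over families of walks $a_i\to b_i$ in which each walk avoids the loop erasures of the earlier ones. Our disjoint paths are such a family, so $\mathcal D\not\equiv0$. The distance bound gives $\mathcal D=O(E^{-c'm\sqrt N})$ at infinity.

Confined states supported in $P$ vanish at all $a_i$ and $b_j$. So the denominator of $\mathcal D$ divides the characteristic polynomial of $H_{P'}$ on their orthogonal complement. Hence $|P'|-Z(P)\ge c'^2N$, which completes the proof. ∎

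Part (a) covers both quantities examined in Ref. [1]. Convergence of the second moments gives the GOE number variance $\Sigma_2$ at every fixed range. The average of a bounded continuous function of consecutive spacings is, up to $o(1)$, the expectation of its sum over the points in a unit interval. So $P(s)$ converges to the exact GOE law, and not to the Wigner surmise. Unfolding changes only a fraction $1/w$ of the spacing ratios, so the ratio distribution of Ref. [4] also converges to its GOE form, without any unfolding.

Our approximants are special: they consist of large pieces of the tiling joined by thin paths, and the proof gives no rate of convergence. The theorem does not decide the statistics of the uncut patch, where the evidence for the GOE remains numerical. It does restrict possible explanations. All the graphs in (a) and (b) have the local pattern frequencies and the integrated density of states of the infinite tiling. No property of the infinite Hamiltonian alone, including multifractality of its eigenstates, can therefore impose GOE or critical statistics on all such approximants.
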